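# A short proof of the Thomas–Fermi estimates for two-component condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aftalion, Noris and Sourdis obtained precise rates for the Thomas–Fermi approximation of two coexisting Bose–Einstein condensates. Their proof, and a later one by Gallo, reconstructs the ground state from Painlevé boundary layers by a fixed point argument. We give a direct proof, using the maximum principle and two exact identities. It treats the two-disc and disc–annulus geometries together, and shows that the rate $\varepsilon^2|\log\varepsilon|$ for the chemical potentials is optimal. We also deduce, with a self-contained argument, the absence of vortices at small rotation.

## 1. Setting and results

Fix $0<g_1\le g_2$ and $0<g<\sqrt{g_1g_2}$, so that
$$G=\begin{pmatrix}g_1&g\\ g&g_2\end{pmatrix}$$
is positive definite. Let $\mathcal H$ be the set of pairs $u=(u_1,u_2)$ with $u_i\in H^1(\mathbb R^2;\mathbb C)$, $|x|u_i\in L^2$ and $\|u_i\|_2=1$. Define
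$$E^\Omega_\varepsilon(u)=\sum_{i=1}^2\int\Big(\frac{|\nabla u_i|^2}{2}+\frac{|x|^2|u_i|^2}{2\varepsilon^2}+\frac{g_i|u_i|^4}{4\varepsilon^2}-\Omega\,x^\perp\!\cdot\operatorname{Im}(\bar u_i\nabla u_i)\Big)+\frac{g}{2\varepsilon^2}\int|u_1|^2|u_2|^2 .$$
Throughout, $r=|x|$, $\{i,j\}=\{1,2\}$, and $\varepsilon$ is small. Constants $c,C>0$ depend only on $G$ unless stated otherwise.

By the direct method, $E^0_\varepsilon$ has a nonnegative minimizer $\eta=(\eta_1,\eta_2)$ in $\mathcal H$. It is smooth, positive by the strong maximum principle, and solves
$$\varepsilon^2\Delta\eta_i=\eta_i\big(r^2+g_i\eta_i^2+g\eta_j^2-\lambda_i\big)\tag{1}$$
with Lagrange multipliers $\lambda=(\lambda_1,\lambda_2)$. The energy is strictly convex in the densities $(\eta_1^2,\eta_2^2)$, because $p\mapsto\int|\nabla\sqrt p|^2$ is convex and $G>0$. Hence $\eta$ is unique, and therefore radial.

### The Thomas–Fermi profile

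We recall the profile from [1]. Put $\alpha=(g_2-g)/\det G>0$.

**Case D (two discs):** $2g^2<g_1(g+g_2)$, that is, $g<\frac14\big(g_1+\sqrt{g_1^2+8g_1g_2}\big)$. Set $R_0=0$ and
$$R_1^4=\frac{2}{\pi\alpha},\quad R_2^4=\frac{2(g+g_2)}{\pi},\quad \lambda_1^0=\frac g{g_2}R_2^2+\Big(1-\frac g{g_2}\Big)R_1^2,\quad \lambda_2^0=R_2^2 .$$
Then $R_1\le R_2$, with equality only if $g_1=g_2$.

**Case A (disc and annulus):** $2g^2>g_1(g+g_2)$, which forces $g>g_1$. Set
$$\kappa=\sqrt{\frac{2(g-g_1)(g_2-g)}{\pi g}},\quad \lambda^0_1=2\sqrt{\frac{g_1}{\pi}},\quad \lambda^0_2=\lambda^0_1+\kappa,$$
$$R_0^2=\lambda_1^0-\frac{g_1\kappa}{g-g_1},\quad R_1^2=\lambda_1^0-\frac{g\kappa}{g_2-g},\quad R_2^2=\lambda_2^0 .$$
Then $0<R_0<R_1<R_2$.

The table defines the limiting densities $a=(a_1,a_2)$. It also lists the functions
$$s_i:=r^2+(Ga)_i-\lambda_i^0 .$$

| Region | $a$ | $s$ |
|---|---|---|
| $r<R_0$ | $\big((\lambda_1^0-r^2)/g_1,\ 0\big)$ | $\big(0,\ (g/g_1-1)(R_0^2-r^2)\big)$ |
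| $R_0\le r<R_1$ | $G^{-1}(\lambda_1^0-r^2,\ \lambda_2^0-r^2)$ | $(0,0)$ |
| $R_1\le r<R_2$ | $\big(0,\ (R_2^2-r^2)/g_2\big)$ | $\big((1-g/g_2)(r^2-R_1^2),\ 0\big)$ |
| $r\ge R_2$ | $(0,0)$ | $(r^2-\lambda_1^0,\ r^2-\lambda_2^0)$ |

Let $\Sigma$ be the union of the circles $\{r=R_k\}$ with $R_k>0$, and put
$$d(x)=\operatorname{dist}(x,\Sigma),\qquad d_i(x)=\operatorname{dist}(x,\{a_i>0\}).$$

### Known results

The following is the main theorem of Aftalion, Noris and Sourdis [1, Theorem 1.4], together with its annular version [1, Theorem 1.6]. Both are stated there for $g_1<g_2$.

**Theorem A.** *In Cases D and A, for small $\varepsilon$ and $i=1,2$:*

- *(a) $\lambda_i>0$ and $|\lambda_i-\lambda_i^0|\le C\varepsilon^2|\log\varepsilon|$;*
- *(b) $|\eta_i-\sqrt{a_i}|\le C\varepsilon^{1/3}$ on $\mathbb R^2$;*
- *(c) $|\eta_i-\sqrt{a_i}|\le C\varepsilon^{1/3}\sqrt{a_i}$ where $\operatorname{dist}(x,\{a_i=0\})\ge\varepsilon^{1/3}$;*
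- *(d) $|\eta_i-\sqrt{a_i}|\le C_\delta\,\varepsilon^2|\log\varepsilon|$ where $d\ge\delta$, for fixed $\delta>0$;*
- *(e) $\eta_i(r)\le C\varepsilon^{1/3}\exp\big(-c(r-R_i)/\varepsilon^{2/3}\big)$ for $r\ge R_i$.*

The proof in [1] starts from the Painlevé II description of the scalar ground state [4, 9]. It glues scalar solutions, inverts the linearized system and applies a contraction mapping. It then proves that the resulting solution is positive, identifies it with $\eta$ by a uniqueness theorem, and refines the error in weighted norms. The authors note that they did not manage to extend the scalar sub- and supersolution method of [2] to the system.

Gallo [3] obtained a full asymptotic expansion in the two-disc case with prescribed $\lambda_i$, again by matched asymptotics and a fixed point theorem. I know of no other proof.

### What is new

The contribution of this paper is a direct proof of the following statement, which implies Theorem A. The lower bound in (2) is an addition to [1].

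**Theorem 1.** *In Cases D and A, for small $\varepsilon$ and $i=1,2$,*
$$c\,\varepsilon^2|\log\varepsilon|\le|\lambda-\lambda^0|\le C\varepsilon^2|\log\varepsilon|,\tag{2}$$
$$|\eta_i^2-a_i|\le C\varepsilon^{2/3}\quad\text{on }\mathbb R^2,\tag{3}$$
$$\eta_i\le C\varepsilon^{1/3}\exp\big(-c\,d_i^{3/2}/\varepsilon\big)\quad\text{on }\{a_i=0\},\tag{4}$$
$$|\eta_i^2-a_i|\le C\varepsilon^2\big(|\log\varepsilon|+d^{-2}\big)\quad\text{off }\Sigma.\tag{5}$$

The proof needs no boundary-layer construction, no linearized operator and no theorem on scalar ground states. It rests on two observations.

First, if one measures errors in the *densities*, the maximum principle gives inequalities $g_iM_i\le gM_j+\beta$ for their suprema. Since $g^2<g_1g_2$, for finite $M_i$,
$$g_1M_1\le gM_2+\beta,\quad g_2M_2\le gM_1+\beta\quad\Longrightarrow\quad M_i\le\frac{g+g_j}{\det G}\,\beta.\tag{6}$$
The same weak-competition mechanism underlies the monotone iteration for Lotka–Volterra systems with small diffusion in [5].

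Second, the multipliers can be found without integrating the density error across the layers, as [1] does. The virial identity controls $\lambda_1+\lambda_2$. The radial Hamiltonian, evaluated at the origin, controls an independent linear combination.

Sections 2 and 3 contain the whole proof of Theorems 1 and A. Section 4 deduces the vortex theorem [1, Theorem 1.5]. We do not recover the Painlevé shape of the layers ([1, Theorem 4.1] and [3]), which is not part of Theorem A.

## 2. Properties of the profile

The functions $a_i$ and $s_i$ are continuous and piecewise affine in $r^2$. In particular, $a_i$ is Lipschitz with compact support. We use three further facts.

- **(P1)** $a_i\ge0$, $s_i\ge0$, $a_is_i=0$ and $\int a_i=1$.
- **(P2)** $a_i\ge c\operatorname{dist}(x,\{a_i=0\})$ and $s_i\ge c\,d_i$.
- **(P3)** If $g_1<g_2$, then $a_1(0)\ne a_2(0)$.

The claims about $s$ can be read from the table. For $a$, in Case D we have
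$$a_1=\alpha(R_1^2-r^2)^+,\qquad ga_1+g_2a_2=(R_2^2-r^2)^+ .$$
This gives the masses, and shows that $a_2(0)>0$ is exactly the inequality defining Case D. Moreover $a_1(0)=2/(\pi R_1^2)$, while the mean of $a_1(0),a_2(0)$ with weights $g,g_2$ is $2/(\pi R_2^2)$. This gives (P3).

In Case A we have $a_2(0)=0<a_1(0)$, and $a_1=\alpha(R_1^2-r^2)$ on $[R_0,R_1]$. As a function of $r^2$, $a_2$ has a triangular graph with base $g\kappa/(g-g_1)$ and height $\kappa/(g_2-g)$. The graph of $g_1a_1+ga_2-(\lambda_1^0-r^2)^+$ is a triangle with base $g_2\kappa/(g_2-g)$ and height $g\kappa/g_2$. These two areas give the masses.

In both cases $a_i$ has nonzero slope at the edges of its support, which gives (P2).

**Theorem 1 implies Theorem A.** Part (a) follows from (2) and $\lambda_i^0>0$. Next,
$$|\eta_i-\sqrt{a_i}|\le|\eta_i^2-a_i|^{1/2},\qquad |\eta_i-\sqrt{a_i}|\le\frac{|\eta_i^2-a_i|}{a_i}\sqrt{a_i}\quad\text{if }a_i>0 .$$
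The first inequality and (3) give (b). The second, with (3) and (P2), gives (c). Part (d) follows from the second inequality, (5) and (P2) where $a_i>0$, and from (4) where $a_i=0$. Finally, (4) and $t^{3/2}\ge t-1$ give (e).

## 3. Proof of Theorem 1

Write
$$\rho_i=\eta_i^2,\quad z=\rho-a,\quad \mu=\lambda-\lambda^0,\quad \ell=\varepsilon^{2/3},\quad \tau=\varepsilon^2|\log\varepsilon| .$$
Note that $\varepsilon^2=\ell^3$. Equation (1) becomes
$$\varepsilon^2\,\frac{\Delta\eta_i}{\eta_i}=s_i+(Gz)_i-\mu_i.\tag{7}$$

### Step 1. Energy bound

This step is standard; compare [2] and [1, Section 3]. For nonnegative densities $p=(p_1,p_2)$ of unit masses, let
$$\mathcal T(p)=\int \Big(r^2(p_1+p_2)+\tfrac12Gp\cdot p\Big) .$$
Expanding at $a$ and using (P1) gives
$$\mathcal T(p)-\mathcal T(a)=\int \Big(s\cdot p+\tfrac12G(p-a)\cdot(p-a)\Big)\ge0.\tag{8}$$
Put $K=\varepsilon^2\int|\nabla\eta|^2$, $e=2\varepsilon^2E_\varepsilon^0(\eta)=K+\mathcal T(\rho)$ and $e_0=\mathcal T(a)$.

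The functions $h_i=\min(\sqrt{a_i},a_i/\varepsilon)$ satisfy $s_ih_i=0$ and $0\le a_i-h_i^2\le\varepsilon^2$. By (P2),
$$\int|\nabla h_i|^2\le C\int_{\{a_i>0\}}\frac{1}{\max(a_i,\varepsilon^2)}\le C|\log\varepsilon| .$$
Using $h_i/\|h_i\|_2$ as competitors, we obtain
$$K+\int s\cdot\rho+\tfrac12\int Gz\cdot z=e-e_0\le C\tau.\tag{9}$$
Now multiply (7) by $\rho_i$ and integrate:
$$\mu_i=\varepsilon^2\int|\nabla\eta_i|^2+\int s_i\rho_i+\int(a_i+z_i)(Gz)_i .$$
By (9) and Cauchy–Schwarz,
$$|\mu|\le C\sqrt\tau\le C\ell.\tag{10}$$

### Step 2. The uniform bound (3)

We use two classical barriers, the upper one of Keller–Osserman type.

**Lemma 2.** *Let $u>0$ be a $C^2$ solution of $\varepsilon^2\Delta u=u(u^2-A)$ on a closed disc $B$ with centre $x$ and radius $\ell$. Then*
$$\min_BA^+-8\varepsilon^2\ell^{-2}\le u(x)^2\le\max_BA^++8\varepsilon^2\ell^{-2}.$$

*Proof.* Let $\chi(y)=1-|y-x|^2/\ell^2$. Inside $B$,
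$$\frac{\Delta(\chi^{-1})}{\chi^{-1}}=\frac{8-4\chi}{\ell^2\chi^2}\le\frac{8}{\ell^2\chi^2},\qquad \frac{\Delta(\chi^2)}{\chi^2}=\frac{8(1-2\chi)}{\ell^2\chi^2}\ge-\frac8{\ell^2}.$$

The function $u\chi$ attains its maximum at an interior point $y$. There a multiple of $\chi^{-1}$ touches $u$ from above, so $\Delta u/u\le8/(\ell^2\chi^2)$. Hence
$$u(x)^2\le\chi(y)^2u(y)^2\le A^+(y)+8\varepsilon^2\ell^{-2}.$$

The function $u/\chi^2$ attains its minimum at an interior point $y$. There a multiple of $\chi^2$ touches $u$ from below, so $\Delta u/u\ge-8/\ell^2$. Hence
$$u(x)^2\ge u(y)^2\ge A(y)-8\varepsilon^2\ell^{-2}.$$
Since $u^2\ge0$, we may replace $A$ by $A^+$ here. ∎

Apply the lemma to $u=\sqrt{g_i}\,\eta_i$, for which
$$A=\lambda_i-r^2-g\rho_j=(g_ia_i-s_i)-gz_j+\mu_i .$$
Since $A\le\lambda_i$, the lemma shows first that $z$ is bounded. By (P1), $(g_ia_i-s_i)^+=g_ia_i$, and so
$$|A^+-g_ia_i|\le g\|z_j\|_\infty+|\mu| .$$
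On a disc of radius $\ell$, $a_i$ varies by at most $C\ell$. Also $\varepsilon^2\ell^{-2}=\ell$. The lemma and (10) therefore give
$$g_i\|z_i\|_\infty\le g\|z_j\|_\infty+C\ell .$$
By (6), $\|z\|_\infty\le C\ell$. This is (3).

### Step 3. The decay bound (4)

On $\{a_i=0\}$ we have $\eta_i\le C\varepsilon^{1/3}$ by (3). It therefore suffices to treat points $x$ with $b:=d_i(x)\ge C_1\ell$, where $C_1$ is a large constant.

On the disc $B(x,b/2)$, (7), (P2), (3) and (10) give $\varepsilon^2\Delta\eta_i/\eta_i\ge cb-C\ell$. Thus $\Delta\eta_i\ge2k^2\eta_i$ there, with $k=c'\sqrt b/\varepsilon$. The function $\psi(y)=\cosh(k|y-x|)$ satisfies $\Delta\psi\le2k^2\psi$. Comparison on this disc gives
$$\eta_i(x)\le \frac{C\varepsilon^{1/3}}{\cosh(kb/2)},$$
which is (4).

### Step 4. The bound away from the interfaces

Fix a connected component $U$ of $\mathbb R^2\setminus\Sigma$. Call $i$ *present* if $a_i>0$ on $U$, and *absent* if $a_i=0$ on $U$. Define a constant vector $m$ by
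$$(Gm)_i=\mu_i\ \text{ for present }i,\qquad m_i=0\ \text{ for absent }i .$$
Then $|m|\le C|\mu|$. Put $w=z-m$, so that $|w|\le C\ell$. By (7),
$$\varepsilon^2\Delta\eta_i/\eta_i=(Gw)_i\quad\text{in }U\text{ for present }i.\tag{11}$$
We claim that
$$|w|\le C\varepsilon^2d^{-2}\quad\text{in }U.\tag{12}$$

If $i$ is absent, then $d_i\ge d$, and (4) gives
$$|w_i|=\rho_i\le C\ell\,e^{-c(d/\ell)^{3/2}}\le C\ell^3d^{-2}.$$
In particular, (12) holds on the unbounded component.

Otherwise $U$ is a disc $\{r<R\}$ or an annulus $\{R'<r<R\}$. Put $q=R^2-r^2$ or $q=(R^2-r^2)(r^2-R'^2)$, respectively. Then $q$ is smooth and comparable to $d$ on $U$. Let
$$M_i=\max_{\overline U}q^2|w_i| .$$
By (6), it suffices to prove
$$g_iM_i\le gM_j+C\varepsilon^2.\tag{13}$$

We already know this for absent $i$. Let $i$ be present, let $M_i$ be attained at $y$, and let $C_2$ be a large constant. If $q(y)\le C_2\ell$, then $M_i\le C\ell^3$ and (13) holds.

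Suppose $q(y)>C_2\ell$. Then $\rho_i(y)\ge cq(y)$ by (P2) and (3). Let $\sigma=\pm1$ be the sign of $w_i(y)$, and set
$$P=a_i+m_i+\sigma M_iq^{-2}.$$
We have $\sigma(P-\rho_i)\ge0$ in $U$, with equality at $y$. So $\sigma(\sqrt P-\eta_i)$ has a local minimum, equal to zero, at $y$.

At that point $M_iq^{-2}=|w_i|\le C\ell\le Cq$. Hence, at $y$,
$$P\ge cq,\qquad|\nabla P|\le C,\qquad|\Delta P|\le C/q .$$
Using (11), still at $y$, we find
$$\frac{g_iM_i-gM_j}{q^2}\le\sigma(Gw)_i\le\sigma\varepsilon^2\frac{\Delta\sqrt P}{\sqrt P}=\sigma\varepsilon^2\Big(\frac{\Delta P}{2P}-\frac{|\nabla P|^2}{4P^2}\Big)\le\frac{C\varepsilon^2}{q^2}.$$
This proves (13), and hence (12). In particular,
$$|z|\le C\big(|\mu|+\varepsilon^2d^{-2}\big)\quad\text{off }\Sigma.\tag{14}$$

### Step 5. Two identities for the multipliers

**The virial identity.** Put $V=\int r^2(\rho_1+\rho_2)$ and $I=\frac12\int G\rho\cdot\rho$. The dilation $\theta\eta(\theta x)$ preserves the masses and changes $e$ into $\theta^2(K+I)+\theta^{-2}V$. Minimality at $\theta=1$ gives $V=K+I=e/2$. Testing (1) with $\eta_i$ and summing, we get
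$$\lambda_1+\lambda_2=K+V+2I=\tfrac32e-K .$$
The same computation applies to $a$ with $K=0$, because $a$ minimizes $\mathcal T$ by (8) and $\int s\cdot a=0$. Thus $\lambda_1^0+\lambda_2^0=\frac32e_0$, and
$$\mu_1+\mu_2=\tfrac32(e-e_0)-K .$$
By (9),
$$\tfrac12K\le\mu_1+\mu_2\le C\tau.\tag{15}$$

**The radial Hamiltonian.** With $'=d/dr$, define the locally Lipschitz function
$$H(r)=\varepsilon^2|\eta'|^2+\mu\cdot\rho-s\cdot\rho-\tfrac12Gz\cdot z .$$
Off $\Sigma$ we have $Ga'=s'-2r(1,1)$ and $s'\cdot a=0$. So (7) gives
$$H'=-\frac{2\varepsilon^2}{r}|\eta'|^2-s'\cdot\rho+z\cdot Ga'=-\frac{2\varepsilon^2}{r}|\eta'|^2-2r(z_1+z_2).$$
Since $H\in L^1(r\,dr)$, it tends to zero along a sequence $r\to\infty$. The mass constraints say that $\int_0^\infty rz_i\,dr=0$. Therefore
$$H(0)=2\varepsilon^2\int_0^\infty|\eta'|^2\,\frac{dr}r.\tag{16}$$

On the fixed disc $\{r\le d(0)/2\}$ we have $|\Delta\eta_i|\le C$. For present $i$ this follows from (11) and (12), and for absent $i$ from (1) and (4). Integrating $(r\eta_i')'=r\Delta\eta_i$ gives $|\eta_i'|\le Cr$ on this disc. Hence the right side of (16) is at most $C\varepsilon^2+CK\le C\tau$.

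On the left side, $\eta'(0)=0$. By (10) and (14), $|\mu|+|z(0)|\le C\sqrt\tau$. By (P1) and (4), $s(0)\cdot\rho(0)$ is zero or exponentially small. Thus $H(0)=\mu\cdot a(0)+O(\tau)$, and
$$a_1(0)\mu_1+a_2(0)\mu_2=O(\tau).\tag{17}$$

**Conclusion.** If $g_1<g_2$, the linear forms in (15) and (17) are independent by (P3). If $g_1=g_2$, uniqueness gives $\eta_1=\eta_2$, so $\mu_1=\mu_2$ and (15) suffices. In both cases $|\mu|\le C\tau$. This is the upper bound in (2), and (14) now gives (5). Theorem A is proved.

**Optimality.** By (3) and the explicit form of $a_2$, for $C\ell\le t\le c$ we have
$$\eta_2(R_2-2t)-\eta_2(R_2-t)\ge c\sqrt t .$$
By Cauchy–Schwarz, $\int_{R_2-2t}^{R_2-t}|\eta_2'|^2\,dr\ge c$. Summing over dyadic $t$ gives $K\ge c\tau$. The lower bound in (2) now follows from (15). ∎

## 4. Application: no vortices at small rotation

Assume Case D. Define
$$F_i(r)=\frac1{a_i(r)}\int_r^\infty t\,a_i(t)\,dt\quad(r<R_i),\qquad F_i(r)=0\quad(r\ge R_i),$$
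and put $\omega_0=1/(2\max_i\|F_i\|_\infty)$ and $N=|\log\varepsilon|$.

**Theorem B** ([1, Theorem 1.5]). *There is $\omega_1>0$ with the following property. For small $\varepsilon$ and $0\le\Omega\le\omega_0N-\omega_1\log N$, the minimizers of $E_\varepsilon^\Omega$ in $\mathcal H$ are exactly the pairs $(c_1\eta_1,c_2\eta_2)$ with constants $|c_i|=1$.*

We follow the strategy of [2, 1], which combines the energy splitting of [10] with a Jacobian estimate. We prove that estimate in a form with no additive error. This makes the Euler–Lagrange equation with rotation and the clearing-out argument unnecessary.

**Lemma 3.** *The function $\xi_i(r)=\int_r^\infty t\rho_i(t)\,dt$ satisfies $\xi_i\le(F_i+C\ell)\rho_i$.*

*Proof.* Drop the index $i$. Since $a$ is comparable to $(R-r)^+$, we have $F\le Ca$. Let $r_1=R+C_3\ell$, with $C_3$ a large constant.

For $r\ge r_1$, the bound $s\ge c(r^2-R^2)$, together with (7), (3) and (10), gives $\Delta\eta\ge4r^2\ell^{-2}\eta$. The function $e^{-r^2/\ell}$ satisfies the reverse inequality, and both functions vanish at infinity. By comparison,
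$$\eta(t)\le\eta(r)e^{-(t^2-r^2)/\ell}\qquad(t\ge r\ge r_1).$$
Hence $\xi\le\ell\rho/4$ for $r\ge r_1$.

For $r\le r_1$ we claim that $\rho\ge c(a+\ell)$. If $r\le R-C_3\ell$, this follows from (3). On $\{|r-R|\le2C_3\ell\}$ we have $|\Delta\eta|\le C\ell^{-2}\eta$, so Harnack's inequality at scale $\ell$ extends the bound up to $r_1$. Using (3) and $\xi(r_1)\le C\ell^2$, we conclude that for $r\le r_1$,
$$\xi\le Fa+C\ell(r_1-r)+C\ell^2\le F\rho+C\ell(a+\ell)\le(F+C\ell)\rho.\qquad∎$$

Write $Jv=\det\nabla v=\frac12\operatorname{curl}\operatorname{Im}(\bar v\nabla v)$. The next lemma is a variant of the Jacobian estimates in [7, 8]. Its proof uses the ball construction of Jerrard [6] and Sandier [11].

**Lemma 4.** *Let $U$ be a disc of radius at most $R_2$. Let $\zeta\ge0$ be $1$-Lipschitz on $U$ and vanish within distance $N^{-2}$ of $\partial U$. For $v\in H^1(U;\mathbb C)$ put*
$$X=\int_U\big(|\nabla v|^2+\varepsilon^{-2}(1-|v|^2)^2\big).$$
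*Then, for small $\varepsilon$,*
$$\Big|\int_U\zeta\,Jv\Big|\le\frac1{2N}\Big(1+C\frac{\log N}N\Big)\int_U\zeta|\nabla v|^2+CN^{-6}X.$$

*Proof.* If $X\ge N^{12}$, integration by parts bounds the left side by
$$\|v\|_2\|\nabla v\|_2\le(C+\varepsilon\sqrt X)\sqrt X\le CN^{-6}X .$$
So assume $X<N^{12}$.

*Smoothing.* On $U'=\{x\in U:\operatorname{dist}(x,\partial U)>\varepsilon\}$, let $\tilde v(x)$ be the average of $v$ over $B(x,\varepsilon)$. This is a $C^1$ function. Put $n=\tilde v/\max(|\tilde v|,\frac12)$. Then
$$|\nabla n|\le2|\nabla\tilde v|,\qquad |n-v|\le2|\tilde v-v|+\big||v|-1\big| .$$
Hence $\|\nabla n\|_{L^2(U')}\le2\sqrt X$ and $\|n-v\|_{L^2(U')}\le C\varepsilon\sqrt X$. Since
$$Jv-Jn=\tfrac12\operatorname{curl}\operatorname{Im}\big(\overline{(v-n)}\,\nabla(v+n)\big),$$
we get $|\int\zeta(Jv-Jn)|\le C\varepsilon X$. By Jensen's inequality, also $\int\zeta|\nabla\tilde v|^2\le\int\zeta|\nabla v|^2+\varepsilon X$.

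*Covering.* By Poincaré's inequality, $\big||\tilde v(x)|-1\big|^2$ is at most $C$ times the contribution of $B(x,\varepsilon)$ to $X$. Take a maximal $2\varepsilon$-separated subset of $Z=\{|\tilde v|<1-1/N\}$. It has at most $CN^2X\le CN^{14}$ points, and the closed discs of radius $2\varepsilon$ around them cover $Z$.

*Growing.* Whenever two discs meet, replace them by one disc that contains both and whose radius is the sum of their radii. While the discs are disjoint, dilate them about their centres by a common factor. Stop when the total factor is $T=\varepsilon^{-1}N^{-20}$. The final discs are disjoint and their radii sum to at most $CN^{-6}$. Those that meet the support of $\zeta$ therefore lie in $U'$.

Let $D$ be such a disc, and let $k_D$ be the degree of $n$ on $\partial D$. On a swept annulus with ratio of radii $\theta$ and degree $k$, we have $\int|\nabla n|^2\ge2\pi k^2\log\theta$. At each stage, the degrees of the discs inside $D$ are integers with sum $k_D$, so their squares sum to at least $|k_D|$. The swept annuli are disjoint and avoid $Z$. Hence
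$$2\pi|k_D|\log T\le(1-1/N)^{-2}\int_D|\nabla\tilde v|^2 .$$

Finally, $\int_DJn=\pi k_D$, and $Jn=0$ outside the discs. Replacing $\zeta$ by its minimum on each $D$, we obtain
$$\Big|\int\zeta\,Jn\Big|\le\frac{(1-1/N)^{-2}}{2\log T}\int\zeta|\nabla\tilde v|^2+CN^{-6}X .$$
Since $\log T=N-20\log N$, the lemma follows. ∎

**Proof of Theorem B.** Let $u\in\mathcal H$ and $v_i=u_i/\eta_i$. We use the identities
$$\int\Big(|\nabla u_i|^2+\frac{\Delta\eta_i}{\eta_i}|u_i|^2\Big)=\int\rho_i|\nabla v_i|^2,\qquad \int x^\perp\!\cdot\operatorname{Im}(\bar u_i\nabla u_i)=2\int\xi_i\,Jv_i .$$
For $u_i\in C_c^\infty$ they follow by integration by parts. They extend by density, because $|\Delta\eta_i/\eta_i|\le C\varepsilon^{-2}(1+r^2)$ and $\xi_i\le C\rho_i$.

Let $\gamma>0$ be the least eigenvalue of $G$. Expand the quartic terms at $\rho$, and use (1) and the mass constraints. This gives
$$E^\Omega_\varepsilon(u)-E_\varepsilon^\Omega(\eta)\ge\sum_{i=1}^2\Big(\mathcal F_i-2\Omega\int\xi_i\,Jv_i\Big),\tag{18}$$
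where
$$\mathcal F_i=\int\Big(\frac{\rho_i}2|\nabla v_i|^2+\frac{\gamma\rho_i^2}{4\varepsilon^2}(1-|v_i|^2)^2\Big).$$

Fix $i$. Let $\chi(r)$ equal $1$ for $r\le R_i-3N^{-2}$, equal $0$ for $r\ge R_i-2N^{-2}$, and be affine in between. Where $\chi<1$, Lemma 3 gives $\xi_i\le CN^{-2}\rho_i$. Therefore $|\nabla(\chi\xi_i)|\le C$, and
$$\Big|\int(1-\chi)\xi_i\,Jv_i\Big|\le CN^{-2}\mathcal F_i .$$

Apply Lemma 4 to $\zeta=\chi\xi_i/C$ on $U=\{r<R_i-N^{-2}\}$. There $\rho_i\ge cN^{-2}$ by (3), so $X\le CN^4\mathcal F_i$. By Lemma 3, $\xi_i\le(\frac1{2\omega_0}+C\ell)\rho_i$. Adding the two contributions gives
$$2\Big|\int\xi_i\,Jv_i\Big|\le\frac1{\omega_0N}\Big(1+C_4\frac{\log N}N\Big)\mathcal F_i .$$

Take $\omega_1=C_4\omega_0$. For $0\le\Omega\le\omega_0N-\omega_1\log N$, (18) becomes
$$E^\Omega_\varepsilon(u)-E_\varepsilon^\Omega(\eta)\ge\Big(C_4\frac{\log N}{N}\Big)^2(\mathcal F_1+\mathcal F_2).$$
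The right side vanishes only when each $v_i$ is a constant of modulus one. Conversely, every such pair has the same energy as $\eta$. ∎
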